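# A short proof of the optimal error bound for Tyler's M-estimator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lau and Ramachandran proved that Tyler's M-estimator recovers the shape of any $d$-dimensional elliptical distribution to relative operator-norm error $\varepsilon$ from $n\gtrsim d/\varepsilon^2$ samples, with failure probability $e^{-\Omega(\varepsilon^2n)}$. We give an elementary proof. We evaluate Tyler's equation at the top and bottom eigenvectors of its solution and subtract. The only probabilistic input is one application of Bernstein's inequality on a net. The same idea improves the known bound on the number of steps of Tyler's iteration, replacing an additive $d$ by $\log d$.

## 1. Introduction

Samples from a centered elliptical distribution on $\mathbb R^d$ have the form
$$X_j=u_j\,\Sigma^{1/2}v_j,\qquad j=1,\dots,n.$$
Here the $v_j$ are independent and uniform on the unit sphere, the $u_j$ are nonzero random scalars, and $\Sigma\succ0$ is the shape matrix. We need no other assumption on the $u_j$. The distribution determines $\Sigma$ only up to scale, so we use the usual normalization $\operatorname{tr}\Sigma=d$.

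Tyler's M-estimator [13] is the unique $\hat\Sigma\succ0$ satisfying
$$T_X(\hat\Sigma)=\hat\Sigma,\quad \operatorname{tr}\hat\Sigma=d,\qquad\text{where}\quad T_X(S)=\frac dn\sum_{j=1}^n\frac{X_jX_j^\top}{X_j^\top S^{-1}X_j}.\tag{1}$$
Tyler's iteration is $\Sigma_0=I$, $\ \Sigma_{t+1}=d\,T_X(\Sigma_t)/\operatorname{tr}T_X(\Sigma_t)$.

We write $\|\cdot\|$ for the Euclidean norm and the operator norm, and $\kappa(S)$ for the condition number of $S$. Our purpose is to give a simple proof of the main theorem of Lau and Ramachandran [10, Theorem 1.1].

**Theorem 1.** *There are absolute constants $C,c>0$ such that the following holds. Let $0<\varepsilon\le1/5$ and $n\ge Cd/\varepsilon^2$. With probability at least $1-e^{-c\varepsilon^2n}$, equation (1) has a unique solution $\hat\Sigma$, and*
$$\|I-\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}\|\le\varepsilon .$$

The method also gives the following.

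**Theorem 2.** *On the same event, for every $t\ge0$,*
$$\|I-\hat\Sigma^{1/2}\Sigma_t^{-1}\hat\Sigma^{1/2}\|\le2\kappa(\Sigma)\,(4/5)^t .$$
*Consequently, for $0<\delta\le1$, the Frobenius norm of this matrix is at most $\delta$ once $t\ge5\log(2\sqrt d\,\kappa(\Sigma)/\delta)$. This number of steps is $O(|\log\det\Sigma|+\log(2d/\delta))$.*

### Previous results

Soloveychik and Wiesel [12] proved Frobenius-norm bounds that depend on the spectrum of $\Sigma$. Zhang, Cheng and Singer [15] and Romanov, Kur and Nadler [11] compared the estimator with a sample covariance matrix, with constants depending on $d/n$.

Franks and Moitra [5] obtained the error bound of Theorem 1 for $n\gtrsim d\log^2d/\varepsilon^2$. They used quantum expansion and an operator scaling theorem of Kwok, Lau and Ramachandran [9]. For $n\gtrsim d\log^2d$, they also showed that $O(|\log\det\Sigma|+d+\log(1/\delta))$ iterations give Frobenius error $\delta$.

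Lau and Ramachandran [10] removed the logarithmic factors from both sample sizes, which makes them optimal. Theirs is the only earlier proof of Theorem 1 that we know. It has two parts.

- The deterministic part follows a continuous-time frame scaling flow. It proves coupled differential inequalities for two error matrices under a condition called $\infty$-expansion, and shows that this condition persists along the flow.
- The probabilistic part reduces $\infty$-expansion to spectral bounds for all subsamples of a given linear size. It proves these bounds for Gaussian vectors by a union bound over subsets, and then transfers them to the sphere.

### What is new

We replace the deterministic part by a single inequality, (4) below. We replace the probabilistic part by the standard net argument, applied to one i.i.d. average whose mean is explicit. No flow, expansion condition or union bound over subsets is needed. Theorem 2 strengthens the second theorem of [10], and to our knowledge it is new.

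Sections 2 and 3 prove Theorem 1, using the classical fact that the estimator exists and is unique. Section 4 proves Theorem 2 and also reproves existence and uniqueness in our setting. The paper as a whole therefore relies only on Bernstein's inequality and the volume bound for nets.

### Sources of the ideas

The reduction to the sphere is standard; see [5, Observation 3.1]. Tracking extreme eigenvalues under $T_X$ goes back to the qualitative theory [8, 13]. Comparing two weighted averages through the overlap of their weights is the Doeblin–Dobrushin argument for Markov chains [3]. Our condition (B) plays the role of the subsample condition in [10].

Section 4 uses Hilbert's projective metric [1], a familiar tool in matrix and operator scaling [4, 6]. Logarithmic iteration bounds for scaling dense nonnegative matrices appear in [7].

## 2. Proof of Theorem 1

### Reduction to the sphere

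For $S\succ0$ put
$$w_j(S)=\frac1{v_j^\top S^{-1}v_j},\qquad T(S)=\frac dn\sum_jw_j(S)\,v_jv_j^\top .$$
The scalars $u_j$ cancel in (1), so
$$T_X(\Sigma^{1/2}S\,\Sigma^{1/2})=\Sigma^{1/2}\,T(S)\,\Sigma^{1/2}.\tag{2}$$

For unit vectors $x,y$ define
$$q_j(x)=\frac dn\langle x,v_j\rangle^2,\qquad \omega(x,y)=\sum_j\min\{q_j(x),\,q_j(y)\}.$$
We call $\omega(x,y)$ the *overlap* of $x$ and $y$. Note that $\omega(x,x)=\sum_jq_j(x)=x^\top T(I)x$. By the definitions, and because $\|v_j\|=1$,
$$x^\top T(S)x=\sum_jw_j(S)\,q_j(x),\qquad \lambda_{\min}(S)\le w_j(S)\le\lambda_{\max}(S).\tag{3}$$

The following lemma is proved in Section 3.

**Lemma 3.** *Let $0<\eta\le1/100$. With probability at least $1-e^{10d-n\eta^2/33}$, all unit vectors $x,y$ satisfy*
$$\text{(A)}\quad|\omega(x,x)-1|\le\eta,\qquad\qquad\text{(B)}\quad\omega(x,y)\ge\tfrac14 .$$

Take $\eta=\varepsilon/20$, $C=300000$ and $c=1/30000$. For $n\ge Cd/\varepsilon^2$ we have $10d\le c\varepsilon^2n$ and $n\eta^2/33\ge2c\varepsilon^2n$. So (A) and (B) hold with probability at least $1-e^{-c\varepsilon^2n}$. Assume that they hold.

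### The key inequality

Let $\hat\Sigma$ be any solution of (1), and put $S=\Sigma^{-1/2}\hat\Sigma\,\Sigma^{-1/2}$. By (2), $T(S)=S$. Let $a$ and $b$ be the largest and smallest eigenvalues of $S$, with unit eigenvectors $x$ and $y$. Write $w_j=w_j(S)$. By (3),
$$a=\sum_jw_j\,q_j(x),\qquad b=\sum_jw_j\,q_j(y),\qquad b\le w_j\le a .$$
The numbers $a-w_j$ and $w_j-b$ are nonnegative and add up to $a-b$. Therefore
$$
\begin{aligned}
(a-b)\,\omega(x,y)&\le\sum_j\big[(a-w_j)\,q_j(x)+(w_j-b)\,q_j(y)\big]\\
&=a\big(\omega(x,x)-1\big)+b\big(1-\omega(y,y)\big).
\end{aligned}\tag{4}
$$
By (B) the left side is at least $(a-b)/4$. By (A) the right side is at most $\eta(a+b)$. Hence
$$\frac ab\le\frac{1+4\eta}{1-4\eta}\le1+\varepsilon .$$

### Fixing the scale

For any $P,Q\succ0$ and $a\ge b>0$,
$$\operatorname{tr}P=\operatorname{tr}Q\ \text{ and }\ bQ\preceq P\preceq aQ\quad\Longrightarrow\quad\|I-Q^{1/2}P^{-1}Q^{1/2}\|\le\frac ab-1.\tag{5}$$
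Indeed, taking traces gives $b\le1\le a$. So the eigenvalues of $Q^{1/2}P^{-1}Q^{1/2}$ lie in $[1/a,1/b]\subseteq[b/a,a/b]$, and $1-b/a\le a/b-1$.

Applying (5) with $P=\hat\Sigma$ and $Q=\Sigma$ gives $\|I-\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}\|\le\varepsilon$, as required.

### Existence and uniqueness

By the classical theorem of Kent and Tyler [8], equation (1) has exactly one solution if $n>d$ and, for $1\le k<d$, every $k$-dimensional subspace contains fewer than $nk/d$ of the nonzero vectors $X_j$. In our setting, almost surely every such subspace contains at most $k<nk/d$ of them. Alternatively, Lemma 5 below derives existence and uniqueness directly from (A) and (B). This proves Theorem 1. $\square$

## 3. Proof of Lemma 3

We use two textbook facts.

- **Bernstein's inequality** [2, Theorem 2.10 and Corollary 2.11]. Let $Y_1,\dots,Y_n$ be independent copies of $Y$, where $\mathbb E|Y|^k\le\frac{k!}2\sigma^2L^{k-2}$ for all integers $k\ge2$. Then for $s>0$,
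$$\Pr\Big(\Big|\frac1n\sum_jY_j-\mathbb EY\Big|\ge s\Big)\le2\exp\Big(-\frac{ns^2}{2(\sigma^2+Ls)}\Big).$$
- **Nets** [14, Lemma 5.2]. The unit sphere of $\mathbb R^d$ has a subset of size at most $(1+2/\rho)^d$ that comes within distance $\rho$ of every unit vector.

**One pair of directions.** Fix unit vectors $x,y$. Then $\omega(x,y)$ is the average of $n$ independent copies of
$$Y=d\min\{\langle x,v\rangle^2,\langle y,v\rangle^2\},$$
where $v$ is uniform on the sphere. Write $v=g/\|g\|$ with $g\sim N(0,I)$. Then $\|g\|$ is independent of $v$, and $\mathbb E\|g\|^2=d$. Using $\min\{\alpha,\beta\}=\frac12(\alpha+\beta)-\frac12|\alpha-\beta|$, we get
$$\mathbb EY=\mathbb E\min\{\langle x,g\rangle^2,\langle y,g\rangle^2\}=1-\tfrac12\,\mathbb E\big|\langle x-y,g\rangle\langle x+y,g\rangle\big| .$$
The vectors $x-y$ and $x+y$ are orthogonal, so the two Gaussian factors are independent. Since $\mathbb E|N(0,1)|=\sqrt{2/\pi}$ and $\|x-y\|^2+\|x+y\|^2=4$,
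$$\mathbb E\,\omega(x,y)=1-\frac{\|x-y\|\,\|x+y\|}{\pi}\ge1-\frac2\pi>0.36,\qquad\mathbb E\,\omega(x,x)=1.\tag{6}$$

By Jensen's inequality, $d^k\le\mathbb E\|g\|^{2k}$. Hence
$$\mathbb EY^k\le d^k\,\mathbb E\langle x,v\rangle^{2k}\le\mathbb E\langle x,g\rangle^{2k}=(2k-1)!!\le2^{k-1}k!.$$
Bernstein's inequality with $\sigma^2=4$, $L=2$ and $s=\eta/2$ now shows that
$$|\omega(x,y)-\mathbb E\,\omega(x,y)|\le\eta/2\tag{7}$$
except with probability $2e^{-n\eta^2/(32+8\eta)}\le2e^{-n\eta^2/33}$.

**All pairs.** Let $\mathcal N$ be a $\frac1{40}$-net of the sphere with $|\mathcal N|\le81^d$. Since $2\cdot81^{2d}\le e^{10d}$, inequality (7) holds for all pairs in $\mathcal N\times\mathcal N$ with the probability claimed in the lemma. Assume this. For a unit vector $x$, let $x'$ denote a nearest point of $\mathcal N$.

To prove (A), let $M=T(I)-I$, so that $x^\top Mx=\omega(x,x)-1$. Choose a unit vector $x$ with $|x^\top Mx|=\|M\|$. Then
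$$\|M\|\le|x'^\top Mx'|+2\|x-x'\|\,\|M\|\le\frac\eta2+\frac{\|M\|}{20}.$$
Thus $\|M\|\le\eta$, which is (A).

To prove (B), note that Cauchy–Schwarz and (A) give, for every unit vector $x$,
$$\sum_j|q_j(x)-q_j(x')|=\frac dn\sum_j|\langle x-x',v_j\rangle\langle x+x',v_j\rangle|\le(1+\eta)\|x-x'\|\,\|x+x'\|\le\frac{1+\eta}{20}.$$
The same bound holds for $y$. Together with (6) and (7), this yields
$$\omega(x,y)\ge\omega(x',y')-\frac{1+\eta}{10}\ge0.36-0.005-0.101>\frac14 .\qquad\square$$

## 4. Existence, uniqueness and Tyler's iteration

This section is deterministic. We assume (A) and (B) with $\eta=\varepsilon/20\le1/100$. By (3) and (A), $T(S)\succ0$ whenever $S\succ0$. Also $T(sS)=sT(S)$ for $s>0$.

For $S,R\succ0$, let $a$ and $b$ be the maximum and minimum of $x^\top Sx/x^\top Rx$ over $x\ne0$, and define
$$\kappa(S,R)=a/b .$$
Then $\kappa(S,I)=\kappa(S)$, and $\log\kappa(S,R)$ is Hilbert's projective metric. The following properties are immediate from the definition.

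- $\kappa(S,R)\ge1$, with equality exactly when $S$ is a multiple of $R$.
- $\kappa$ is continuous and symmetric, and $\kappa(S,R)\le\kappa(S,Q)\,\kappa(Q,R)$.
- $\kappa$ is unchanged by rescaling either argument, or by applying the same congruence to both.

The next lemma is the argument of (4), with $R$ in place of the identity.

**Lemma 4.** *If $\kappa(R)\le6/5$, then every $S\succ0$ satisfies*
$$\kappa(T(S),T(R))-1\le\tfrac45\big(\kappa(S,R)-1\big).$$

*Proof.* With $a,b$ as above, $bR\preceq S\preceq aR$. Inversion reverses the order $\preceq$, so $r_j:=w_j(S)/w_j(R)$ lies in $[b,a]$. For a unit vector $x$, (3) gives
$$f(x):=\frac{x^\top T(S)x}{x^\top T(R)x}=\sum_jr_j\,p_j(x),\qquad\text{where}\quad p_j(x)=\frac{w_j(R)\,q_j(x)}{\sum_kw_k(R)\,q_k(x)} .$$
The $p_j(x)$ are nonnegative and sum to $1$, so $f\ge b$. By (3) and (A),
$$p_j(x)\ge\frac{q_j(x)}{\kappa(R)(1+\eta)}\ge\frac45\,q_j(x).$$
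Hence, by (B), all unit vectors $x,y$ satisfy
$$
\begin{aligned}
(a-f(x))+(f(y)-b)&=\sum_j\big[(a-r_j)\,p_j(x)+(r_j-b)\,p_j(y)\big]\\
&\ge\tfrac45(a-b)\,\omega(x,y)\ \ge\ \tfrac15(a-b).
\end{aligned}
$$
So $\max f-\min f\le\frac45(a-b)$. Dividing by $\min f\ge b$ proves the lemma. $\square$

**Lemma 5.** *The map $T$ has a fixed point $R\succ0$ with $\kappa(R)\le1+\varepsilon$, and every fixed point is a multiple of $R$. Hence, by (2), equation (1) has exactly one solution, and it is a multiple of $\Sigma^{1/2}R\,\Sigma^{1/2}$.*

*Proof.* The set $K=\{S\succ0:\operatorname{tr}S=d,\ \kappa(S)\le1+\varepsilon\}$ is nonempty and compact. By (A), $\kappa(T(I))\le\frac{1+\eta}{1-\eta}\le1+\frac\varepsilon9$. For $S\in K$, Lemma 4 applied to the pair $(S,I)$ gives
$$\kappa(T(S))\le\kappa(T(S),T(I))\,\kappa(T(I))\le\Big(1+\frac{4\varepsilon}5\Big)\Big(1+\frac\varepsilon9\Big)\le1+\varepsilon .$$
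So a positive multiple of $T(S)$ lies in $K$.

The function $S\mapsto\kappa(T(S),S)$ is continuous and scale invariant. Let $R$ minimize it over $K$, with minimum value $m\ge1$. A multiple of $T(R)$ lies in $K$, so minimality and Lemma 4 give
$$m-1\le\kappa\big(T(T(R)),T(R)\big)-1\le\tfrac45(m-1).$$
Thus $m=1$, which means that $T(R)=sR$ for some $s>0$. The definition of $T$ gives $\operatorname{tr}(R^{-1}T(R))=d$, so $s=1$.

If also $T(S)=S$, then Lemma 4 gives $\kappa(S,R)-1\le\frac45(\kappa(S,R)-1)$. So $S$ is a multiple of $R$. $\square$

**Proof of Theorem 2.** Let $R$ be as in Lemma 5, and put $S_t=\Sigma^{-1/2}\Sigma_t\Sigma^{-1/2}$. By (2), $S_{t+1}$ is a multiple of $T(S_t)$. Also $S_0=\Sigma^{-1}$, so $\kappa(S_0,R)\le\kappa(\Sigma)\kappa(R)\le2\kappa(\Sigma)$. Since $T(R)=R$, applying Lemma 4 $t$ times gives
$$\kappa(\Sigma_t,\hat\Sigma)-1=\kappa(S_t,R)-1\le2\kappa(\Sigma)\,(4/5)^t .$$
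Both $\Sigma_t$ and $\hat\Sigma$ have trace $d$, so (5) gives the operator-norm bound. The Frobenius bound follows from $\|\cdot\|_F\le\sqrt d\,\|\cdot\|$ and $\log(5/4)>1/5$.

The last assertion follows from the inequality $\kappa(\Sigma)\le4/\det\Sigma$. This is trivial for $d=1$. For $d\ge2$, replace each of the two extreme eigenvalues $a,b$ of $\Sigma$ by $(a+b)/2$. The eigenvalues still sum to $d$, so their product is at most $1$ by the AM–GM inequality. That is,
$$1\ge\det\Sigma\cdot\frac{(a+b)^2}{4ab}\ge\det\Sigma\cdot\frac{\kappa(\Sigma)}4 .\qquad\square$$

With $\varepsilon=1/5$, Theorem 2 holds for $n\gtrsim d$ with probability $1-e^{-\Omega(n)}$. It therefore implies [10, Theorem 1.2].

## References

1. G. Birkhoff, Extensions of Jentzsch's theorem, *Trans. Amer. Math. Soc.* 85 (1957), 219–227.
2. S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities: A Nonasymptotic Theory of Independence*, Oxford University Press, 2013.
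3. R. L. Dobrushin, Central limit theorem for nonstationary Markov chains I, *Theory Probab. Appl.* 1 (1956), 65–80.
4. J. Franklin and J. Lorenz, On the scaling of multidimensional matrices, *Linear Algebra Appl.* 114/115 (1989), 717–735.
5. W. C. Franks and A. Moitra, Rigorous guarantees for Tyler's M-estimator via quantum expansion, *COLT 2020*, PMLR 125, 1601–1632. arXiv:2002.00071.
6. T. T. Georgiou and M. Pavon, Positive contraction mappings for classical and quantum Schrödinger systems, *J. Math. Phys.* 56 (2015), 033301.
7. K. He, Phase transition of the Sinkhorn–Knopp algorithm, arXiv:2507.09711, 2025.
8. J. T. Kent and D. E. Tyler, Maximum likelihood estimation for the wrapped Cauchy distribution, *J. Appl. Statist.* 15 (1988), 247–254.
9. T. C. Kwok, L. C. Lau and A. Ramachandran, Spectral analysis of matrix scaling and operator scaling, *FOCS 2019*.
10. L. C. Lau and A. Ramachandran, Optimal bounds for Tyler's M-estimator for elliptical distributions, *ALT 2026*, PMLR 313. arXiv:2510.13751.
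11. E. Romanov, G. Kur and B. Nadler, Tyler's and Maronna's M-estimators: non-asymptotic concentration results, *J. Multivariate Anal.* 196 (2023), 105184.
12. I. Soloveychik and A. Wiesel, Performance analysis of Tyler's covariance estimator, *IEEE Trans. Signal Process.* 63 (2015), 418–426.
13. D. E. Tyler, A distribution-free M-estimator of multivariate scatter, *Ann. Statist.* 15 (1987), 234–251.
14. R. Vershynin, Introduction to the non-asymptotic analysis of random matrices, in *Compressed Sensing: Theory and Applications*, Cambridge University Press, 2012, 210–268.
15. T. Zhang, X. Cheng and A. Singer, Marčenko–Pastur law for Tyler's M-estimator, *J. Multivariate Anal.* 149 (2016), 114–123.
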